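\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Discrepancy bounds without zero-density estimates]
{Discrepancy bounds for the Riemann zeta-function without zero-density estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Lamzouri, Lester and Radziwi\l\l{} for
the discrepancy between $\log\zeta(\sigma+it)$ and its random model, in the
whole range $\tfrac12<\sigma\le1$. Apart from the Euler product, the only
property of $\zeta(s)$ that we use is that it is close to a partial sum of its
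Dirichlet series. The proof needs no information about zeros, no contour
integration, no large deviation theorem and no Beurling--Selberg functions.
\end{abstract}

\subjclass[2010]{Primary 11M06.}

\maketitle

\section{Introduction and statement of the main result}

Attach to each prime $p$ a random point $X(p)$ of the unit circle, chosen
uniformly and independently of the others. For $\sigma>\tfrac12$ put
\[
\log\zeta(\sigma,X)=-\sum_p\log\Big(1-\frac{X(p)}{p^{\sigma}}\Big)
=\sum_p\sum_{m\ge1}\frac{X(p)^m}{mp^{m\sigma}}.
\]
The terms indexed by $p$ are independent, with mean zero and summable
variances, so the series converges almost surely and in $L^2$. As usual,
$\log\zeta(\sigma+it)$ is defined by continuous variation along the horizontal
half-line from $+\infty+it$, starting with the value $0$.

By the work of Bohr and Jessen \cite{BJ}, if $t$ is drawn uniformly from
$[T,2T]$ then the law of $\log\zeta(\sigma+it)$ tends to that of
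$\log\zeta(\sigma,X)$ as $T\to\infty$. Write $\pr_T$ and $\ex_T$ for
probability and expectation with respect to this $t$. The speed of convergence
is measured by the discrepancy
\[
D_\sigma(T)=\sup_{\R}\Big|\pr_T\big(\log\zeta(\sigma+it)\in\R\big)
-\pr\big(\log\zeta(\sigma,X)\in\R\big)\Big|.
\]
Here $\R$ runs over rectangles, by which we always mean sets $I_1+iI_2$ with
$I_1,I_2$ arbitrary real intervals. Our aim is a simple proof of the main
theorem of Lamzouri, Lester and Radziwi\l\l{} \cite[Theorem 1.1]{LLR}.

\begin{theorem}\label{main}
For fixed $\sigma$ and large $T$,
\[
D_\sigma(T)\ll
\begin{cases}
(\log T)^{-\sigma} & \text{if } \tfrac12<\sigma<1,\\[2pt]
(\log\log T)/\log T & \text{if } \sigma=1.
\end{cases}
\]
\end{theorem}

Before \cite{LLR}, Harman and Matsumoto \cite{HM} had obtained a saving of
$(\log T)^{(4\sigma-2)/(21+8\sigma)-\varepsilon}$. The proof in \cite{LLR}
begins with a zero-density estimate and a lemma of Granville and Soundararajan
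\cite{GS}, which replace $\log\zeta$ by a short Dirichlet polynomial. It then
evaluates complex exponential moments of this polynomial on a set where the
polynomial is small. The passage to rectangles uses Beurling--Selberg
functions, estimates for Bessel functions, and Lamzouri's large deviation
theorem \cite{La}.

The most streamlined proof known to us is the later one by the same authors
\cite[Theorem 2.3]{LLR2}, which treats several shifts at once for $\sigma<1$.
It works with integer moments in place of exponential ones, but it retains the
zero-density estimate, the large deviation theorem and the Beurling--Selberg
functions. The extensions due to Ha and Lee \cite{HL}, to Endo, Inoue and Mine
\cite{EIM}, and recently to Nakai \cite{Na} also rest on zero-density
estimates.

The proof below uses none of these tools. From number theory it quotes only
the Euler product and three textbook facts, which are listed at the start of
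Section \ref{prelim}. It also covers $\sigma=1$ in full. That case needs one
additional idea, and its details are omitted in the 2014 version of
\cite{LLR}. We do not revisit the results of \cite{LLR} on extreme values and
$a$-points.

\section{Key ideas and detailed results}

From now on $\tfrac12<\sigma\le1$ is fixed, $T$ is large, and implied
constants depend at most on $\sigma$. We keep the general plan of \cite{LLR},
which goes back to Selberg (see \cite{Ts}), and compare the characteristic
functions
\begin{align*}
\Phi_{\sigma,T}(u,v)&=\ex_T\exp\big(iu\re\log\zeta(\sigma+it)
+iv\im\log\zeta(\sigma+it)\big),\\
\Phi_\sigma^{\textup{rand}}(u,v)&=\ex\exp\big(iu\re\log\zeta(\sigma,X)
+iv\im\log\zeta(\sigma,X)\big).
\end{align*}
We shall prove the following form of \cite[Theorem 2.1]{LLR}.

\begin{theorem}\label{char}
Let $L=c(\log T)^\sigma$ if $\sigma<1$, and $L=c\log T/\log\log T$ if
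$\sigma=1$. If $c=c(\sigma)\in(0,1)$ is small enough, then for all real $u,v$
with $|u|,|v|\le L$,
\[
\Phi_{\sigma,T}(u,v)-\Phi_\sigma^{\textup{rand}}(u,v)\ll(\log T)^{-5}.
\]
\end{theorem}

The proof involves the two polynomials
\[
R_Y(s)=\sum_{p^m\le Y}\frac1{mp^{ms}}
\qquad\text{and}\qquad
e_K(z)=\sum_{0\le j<K}\frac{z^j}{j!},
\]
where
\[
Y=(\log T)^{36/(2\sigma-1)}
\qquad\text{and}\qquad
K=2\Big\lfloor\frac{\log T}{16\log Y}\Big\rfloor.
\]
Thus $K$ is even, and
\begin{equation}\label{params}
K\asymp\frac{\log T}{\log\log T},\qquad Y^{2K}\le T^{1/4},\qquad 2^K>Y.
\end{equation}
In particular $e^{-K}$ is smaller than any fixed power of $1/\log T$.

\begin{proposition}\label{approx}
Outside a set of $t$ of $\pr_T$-measure $O((\log T)^{-5})$,
\[
\log\zeta(\sigma+it)=R_Y(\sigma+it)+O\big((\log T)^{-6}\big).
\]
\end{proposition}

Zero-density estimates save a power of $T$ in the exceptional set. This matters
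for large deviations, but it is far more than Theorem \ref{main} requires, and
the weaker statement has a direct proof. The point is that the Dirichlet
coefficients of $e_K(R_Y(s))$ lie in $[0,1]$ and equal $1$ up to $Y$. Hence
$\zeta-e_K(R_Y)$ is small in mean square. So is its maximum over a horizontal
half-line, and this determines the branch of the logarithm. The same
observation about coefficients gives every moment bound that we need.

Mean square approximation of $\zeta$ by finite Euler products belongs to the
original theory of Bohr and Jessen. The closest precedent for our argument is
the proof of Selberg's central limit theorem by Radziwi\l\l{} and
Soundararajan \cite{RS2}, who treat $\log|\zeta|$ by means of truncated
exponentials and a mollified second moment. Here no mollifier is needed, and
we obtain the imaginary part as well.

Once Proposition \ref{approx} is known, we have to average $e^{iH}$ for a real
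trigonometric polynomial $H$. The error in Taylor's formula is then bounded
everywhere by a multiple of $H^K$, which is again a trigonometric polynomial.
So the large values of $H$ need not be removed, and for $\sigma<1$ a single
moment of the random model suffices. For $\sigma=1$ this would lose a factor
$\log\log\log T$. We avoid the loss by using a product of truncated
exponentials over blocks of primes, a device taken from the Brun--Hooley sieve
\cite{FH} and from work on moments of $L$-functions \cite{Ha,RS1}.

Finally, we deduce Theorem \ref{main} by the classical smoothing argument of
Berry and Esseen (see \cite{Es} and \cite[\S11]{BR}). Its one-dimensional form
has been applied to real families of $L$-functions, for instance in
\cite{HMc}. We arrange it so that tail and concentration bounds are needed
only for the random model, where they are easy.

\section{Preliminary lemmas}\label{prelim}

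We quote three standard facts. First, uniformly for $\alpha\ge\tfrac12$ and
$T\le t\le2T$,
\begin{equation}\label{partial}
\zeta(\alpha+it)=\sum_{n\le T}n^{-\alpha-it}+O(T^{-1/2})
\end{equation}
(see \cite[Theorem 4.11]{Ti}). Second, for any complex numbers $a_n$,
\begin{equation}\label{mvt}
\ex_T\Big|\sum_{n\le T}a_nn^{-it}\Big|^2\ll\sum_{n\le T}|a_n|^2
\end{equation}
(see \cite[Theorem 9.1]{IK}). Third, by Chebyshev's bound there are
$O(x/\log x)$ prime powers up to $x$. By partial summation this gives, for
$x\ge2$,
\begin{gather}
\sum_{p^m\le x}\frac1{p^{m\sigma}}\ll\frac{x^{1-\sigma}}{\log x},\qquad
\sum_{p^m>x}\frac1{p^{2m\sigma}}\ll\frac{x^{1-2\sigma}}{\log x}
\qquad(\sigma<1),\label{cheb1}\\
\sum_{\sqrt x<p^m\le x}\frac1{p^m}\ll1.\label{cheb2}
\end{gather}
We also record that Taylor's formula with integral remainder, together with
$K!\ge(K/e)^K$, gives
\begin{equation}\label{taylor}
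|e^z-e_K(z)|\le\max(1,e^{\re z})\Big(\frac{e|z|}K\Big)^K
\qquad(z\in\mathbb C).
\end{equation}

Extend $X$ to a homomorphism on the multiplicative group of positive
rationals. By unique factorization the random variables $X(r)$ are
orthonormal. For a Dirichlet polynomial $A(s)=\sum a_nn^{-s}$ we write
\[
A(\sigma,X)=\sum_n\frac{a_nX(n)}{n^{\sigma}}
\qquad\text{and}\qquad
A^*(t)=\sup_{\alpha\ge\sigma}|A(\alpha+it)|.
\]

\begin{lemma}\label{positive}
The Dirichlet coefficients of $e_K(R_Y(s))$ lie in $[0,1]$, and equal $1$ for
$n\le Y$. If $Q(s)$ is the sum of any of the terms of $R_Y(s)$ and $k\ge1$ is
an integer, then the coefficients of $Q(s)^k/k!$ lie in $[0,1]$, and
\begin{equation}\label{moment}
\ex|Q(\sigma,X)|^{2k}\le k!\,Q(2\sigma)^k.
\end{equation}
\end{lemma}

\begin{proof}
For $\re s>1$ the Euler product gives
\[
\sum_{n\ge1}\frac1{n^s}
=\sum_{j\ge0}\frac1{j!}\Big(\sum_{p}\sum_{m\ge1}\frac1{mp^{ms}}\Big)^j.
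\]
When the right side is multiplied out, every term has a positive coefficient,
and the coefficients attached to a given $n^{-s}$ add up to $1$. Both
$e_K(R_Y)$ and $Q^k/k!$ are obtained by deleting terms, so their coefficients
lie in $[0,1]$. A term deleted in forming $e_K(R_Y)$ involves either a prime
power exceeding $Y$ or at least $K$ prime powers. As $2^K>Y$, it is attached
to some $n>Y$.

Finally, write $Q(s)^k/k!=\sum a_nn^{-s}$. By orthonormality,
\[
\frac{\ex|Q(\sigma,X)|^{2k}}{k!^2}=\sum_n\frac{a_n^2}{n^{2\sigma}}
\le\sum_n\frac{a_n}{n^{2\sigma}}=\frac{Q(2\sigma)^k}{k!}.\qedhere
\]
\end{proof}

\begin{lemma}\label{maximal}
Let $A(s)=\sum_{M<n\le T}a_nn^{-s}$, where $M\ge1$ and $|a_n|\le1$. Then
\[
\ex_T\big(A^*(t)^2\big)\ll M^{1-2\sigma}\log T.
\]
\end{lemma}

\begin{proof}
Since $A(\alpha+it)\to0$ as $\alpha\to\infty$, integrating the derivative of
$A^2$ gives
\[
A^*(t)^2\le\int_\sigma^\infty
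\big(|A(\alpha+it)|^2+|A'(\alpha+it)|^2\big)\,d\alpha.
\]
By \eqref{mvt}, the mean of the right side is
\[
\ll\sum_{M<n\le T}(1+\log^2n)\int_\sigma^\infty\frac{d\alpha}{n^{2\alpha}}
\ll\sum_{M<n\le T}\frac{\log n}{n^{2\sigma}}
\ll M^{1-2\sigma}\log T.\qedhere
\]
\end{proof}

A \emph{polynomial of height at most $N$} will mean a linear combination of
the $X(n_1/n_2)$ with positive integers $n_1,n_2\le N$. A bound for the height
is preserved by sums and by complex conjugation, and such bounds multiply when
polynomials are multiplied. If $F$ is a function of finitely many of the
$X(p)$, then $\ex_TF$ denotes its mean after the substitution $X(p)=p^{-it}$.

\begin{lemma}\label{transfer}
Let $F$ be a continuous function of finitely many $X(p)$, with $|F|\le1$.
Suppose that $f$ and $g$ are polynomials of height at most $T^{1/4}$, and that
$|F-f|\le g$ for all values of the $X(p)$ on the unit circle. Then
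\[
\ex_TF-\ex F\ll\ex g+T^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $q=\sum_rb_rX(r)$ have height at most $N=T^{1/4}$. There are at most $N^2$
terms, and orthonormality gives $b_1=\ex q$ and $|b_r|\le\ex|q|$. Each
$r\ne1$ that occurs satisfies $|\log r|\ge1/N$, so $|\ex_Tr^{-it}|\le2N/T$.
Therefore
\[
|\ex_Tq-\ex q|\le2T^{-1/4}\,\ex|q|.
\]
Now
\[
|\ex_TF-\ex F|\le\ex_Tg+|\ex_Tf-\ex f|+\ex g.
\]
Apply the previous bound with $q=g$ and with $q=f$, noting that $g\ge0$ and
$|f|\le1+g$.
\end{proof}

\section{Approximating $\log\zeta$: Proof of Proposition \ref{approx}}

\begin{proof}[Proof of Proposition \ref{approx}]
Put
\[
A(s)=\sum_{n\le T}n^{-s}-e_K(R_Y(s))
\qquad\text{and}\qquad k=\lceil3\log\log T\rceil.
\]
By Lemma \ref{positive}, the coefficients of $A$ and of $R_Y^k/k!$ lie in
$[0,1]$. As $Y^k\le Y^K\le T$, they are supported on $Y<n\le T$ and on
$1<n\le T$ respectively. Hence Lemma \ref{maximal} gives
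\[
\ex_T\big(A^*(t)^2\big)\ll(\log T)^{-35}
\qquad\text{and}\qquad
\ex_T\big(R_Y^*(t)^{2k}\big)\ll k^{2k}\log T.
\]
Note that $9^{-k}\le(\log T)^{-6}$. By Markov's inequality, outside a set of
$\pr_T$-measure $O((\log T)^{-5})$ we therefore have
\[
A^*(t)\le(\log T)^{-15}\qquad\text{and}\qquad R_Y^*(t)\le3k.
\]

Fix such a $t$, and let $s=\alpha+it$ with $\alpha\ge\sigma$. By
\eqref{partial}, \eqref{taylor} and \eqref{params},
\[
\zeta(s)-e^{R_Y(s)}\ll T^{-1/2}+A^*(t)+e^{3k}\Big(\frac{3ek}K\Big)^K
\ll(\log T)^{-15}.
\]
Since $|e^{-R_Y(s)}|\le e^{3k}\ll(\log T)^9$, it follows that
\[
\zeta(s)e^{-R_Y(s)}=1+O\big((\log T)^{-6}\big)
\]
uniformly on the half-line $\alpha\ge\sigma$. Thus, with $\operatorname{Log}$
denoting the principal branch,
\[
R_Y(s)+\operatorname{Log}\big(\zeta(s)e^{-R_Y(s)}\big)
\]
is a continuous logarithm of $\zeta(s)$ on this half-line. It tends to $0$ as
$\alpha\to\infty$, so it equals $\log\zeta(s)$. Now take $\alpha=\sigma$.
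\end{proof}

\section{Comparing characteristic functions: Proof of Theorem \ref{char}}

\begin{proof}[Proof of Theorem \ref{char}]
Let $|u|,|v|\le L$, and put
\[
H=u\re R_Y(\sigma,X)+v\im R_Y(\sigma,X).
\]
This is a real-valued polynomial of height at most $Y$. By orthonormality,
\[
\ex|\log\zeta(\sigma,X)-R_Y(\sigma,X)|^2\le\sum_{n>Y}n^{-2\sigma}
\ll(\log T)^{-36}.
\]
We have $L\le\log T$, and $|e^{ia}-e^{ib}|\le|a-b|$ for real $a,b$. So the
last estimate and Proposition \ref{approx} give
\[
\Phi_{\sigma,T}(u,v)-\Phi_\sigma^{\textup{rand}}(u,v)
=\ex_Te^{iH}-\ex e^{iH}+O\big((\log T)^{-5}\big).
\]
By Lemma \ref{transfer}, it now suffices to find polynomials $f$ and $g$ of
height at most $T^{1/4}$ such that
\begin{equation}\label{goal}
|e^{iH}-f|\le g\ \text{ everywhere},\qquad \ex g\ll(\log T)^{-5}.
\end{equation}

\smallskip\noindent\emph{The case $\sigma<1$.}
Take
\[
f=e_K(iH)\qquad\text{and}\qquad g=(eH/K)^K.
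\]
Both have height at most $Y^K\le T^{1/4}$. As $K$ is even, \eqref{taylor}
gives $|e^{iH}-f|\le g$.

Write $\|Z\|_K=(\ex|Z|^K)^{1/K}$. As in \cite{LLR}, we treat the small prime
powers trivially. Put $x=\log T$, so that $K\asymp x/\log x$, and let $Q$ be
the part of $R_Y$ with $p^m>x$. By \eqref{moment} with $k=K/2$, and by
\eqref{cheb1},
\[
\|R_Y(\sigma,X)\|_K\le\sum_{p^m\le x}\frac1{p^{m\sigma}}+\sqrt{KQ(2\sigma)}
\ll\frac{x^{1-\sigma}}{\log x}\ll\frac K{(\log T)^\sigma}.
\]
Hence $\|H\|_K\le2L\|R_Y(\sigma,X)\|_K\le K/e^2$ if $c$ is small enough. Then
$\ex g\le e^{-K}$, and \eqref{goal} holds.

\smallskip\noindent\emph{The case $\sigma=1$.}
Put $Y_j=Y^{1/2^j}$, and let $J\ll\log\log Y$ be the least integer with
$Y_J<2$. Write $H=H_0+\dots+H_{J-1}$, where $H_j$ collects the terms with
$Y_{j+1}<p^m\le Y_j$. Then $H_j$ is real and has height at most $Y_j$, so
\[
f=\prod_{0\le j<J}e_K(iH_j)
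\]
has height at most $\prod_jY_j^K\le Y^{2K}\le T^{1/4}$. By \eqref{cheb2} we
have $|H_j|\ll L\ll cK$ everywhere, and so $|H_j|\le K/e^2$ if $c$ is small
enough. Now \eqref{taylor} shows that $e_K(iH_j)=e^{iH_j}(1+\eta_j)$ with
$|\eta_j|\le e^{-K}$. Multiplying over $j$, we obtain \eqref{goal} with the
constant
\[
g=(1+e^{-K})^J-1\ll Je^{-K}.\qedhere
\]
\end{proof}

\section{Passing to rectangles: Proof of Theorem \ref{main}}

We need to know that the random model does not concentrate on thin strips.
Jessen and Wintner \cite{JW} proved much more, but the following statement
requires only three primes.

\begin{lemma}\label{density}
The real and imaginary parts of $\log\zeta(\sigma,X)$ each have a bounded
density.
\end{lemma}

\begin{proof}
Fix $0<r<1$, and let $\varphi(\theta)$ be either the real or the imaginary
part of $-\log(1-re^{i\theta})$. Then $\varphi'(\theta)$ equals
\[
\frac{-r\sin\theta}{|1-re^{i\theta}|^2}
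\qquad\text{or}\qquad
\frac{r(\cos\theta-r)}{|1-re^{i\theta}|^2}.
\]
In both cases $\varphi'$ has exactly two zeros on the circle, and they are
simple. On each of the two arcs $I$ between them, $\varphi$ is monotone and
carries the measure $d\theta/2\pi$ to a density $\rho$ with
$\rho(\varphi(\theta))=1/(2\pi|\varphi'(\theta)|)$. Thus
\[
\int_{\mathbb R}\rho(y)^{3/2}\,dy
=(2\pi)^{-3/2}\int_I|\varphi'(\theta)|^{-1/2}\,d\theta<\infty.
\]
So the contribution of each prime $p$ to the chosen part of
$\log\zeta(\sigma,X)$ has a density $\rho_p\in L^{3/2}(\mathbb R)$. By the
inequalities of H\"older and Young,
\[
\|\rho_2*\rho_3*\rho_5\|_{L^\infty}
\le\|\rho_2*\rho_3\|_{L^3}\|\rho_5\|_{L^{3/2}}
\le\prod_{p\le5}\|\rho_p\|_{L^{3/2}}<\infty.
\]
Adding the independent contribution of the other primes cannot increase the
supremum of the density.
\end{proof}

\begin{lemma}\label{smoothing}
Let $B,L\ge1$, and let $U,V$ be complex random variables whose characteristic
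functions differ by at most $BL^{-5}$ on $[-L,L]^2$. Suppose that
$\ex|V|\le B$, and that $\re V$ and $\im V$ have densities bounded by $B$.
Then, with an absolute implied constant,
\[
\Delta:=\sup_{\R}\big|\pr(U\in\R)-\pr(V\in\R)\big|\ll B/L.
\]
\end{lemma}

\begin{proof}
The Fej\'er density $(1-\cos y)/(\pi y^2)$ has characteristic function
$\max(0,1-|u|)$. Let $W$ be independent of $U$ and $V$, with independent real
and imaginary parts that have this density. Then $\pr(|W|>y)\ll1/y$. Put
\[
U'=U+W/L\qquad\text{and}\qquad V'=V+W/L.
\]
The characteristic functions of $U'$ and $V'$ vanish outside $[-L,L]^2$ and
differ by at most $BL^{-5}$. By Fourier inversion, $U'$ and $V'$ have densities
that differ by $O(BL^{-3})$. Moreover
\[
\pr(|V'|>2L)\le\pr(|V|>L)+\pr(|W|>L^2)\ll B/L.
\]
For any Borel set $S$, integrating the densities over $S\cap\{|z|\le2L\}$
therefore gives $\pr(V'\in S)\le\pr(U'\in S)+O(B/L)$. The same holds for the
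complement of $S$, so the two probabilities differ by $O(B/L)$. In terms of
$\nu(S)=\pr(U\in S)-\pr(V\in S)$, this says that
\begin{equation}\label{tv}
\ex\,\nu(S-W/L)\ll B/L.
\end{equation}

It remains to remove $W$. Fix an absolute constant $h$ with
$\pr(|W|>h)=\tfrac14$. Given a rectangle $\R$, form $\R^+$ and $\R^-$ by moving
every side outwards, respectively inwards, by $h/L$. (The rectangle $\R^-$ may
be empty.) If $|w|\le h$, then
\[
\R^--w/L\subset\R\subset\R^+-w/L.
\]
The difference between the largest and the smallest of these sets is covered by
four horizontal or vertical strips of width $2h/L$, so $V$ lies in it with
probability at most $8hB/L$. Hence, for either sign,
\[
\pm\nu(\R^\pm-w/L)\ge
\begin{cases}
\pm\nu(\R)-8hB/L & \text{if } |w|\le h,\\
-\Delta & \text{if } |w|>h.
\end{cases}
\]
Put $w=W$, take expectations, and apply \eqref{tv} with $S=\R^\pm$. This gives
\[
\tfrac34|\nu(\R)|\le\tfrac14\Delta+O(B/L).
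\]
Taking the supremum over $\R$, we conclude that $\tfrac12\Delta\ll B/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U=\log\zeta(\sigma+it)$ with $t$ uniform in $[T,2T]$, let
$V=\log\zeta(\sigma,X)$, and take $L$ as in Theorem \ref{char}. We have
$1\le L\le\log T$ and $\ex|V|^2<\infty$. By Theorem \ref{char} and Lemma
\ref{density}, the hypotheses of Lemma \ref{smoothing} hold with a constant
$B$ depending only on $\sigma$. Hence $D_\sigma(T)\ll1/L$, which is the
asserted bound both for $\sigma<1$ and for $\sigma=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} R. N. Bhattacharya and R. Ranga Rao,
\emph{Normal approximation and asymptotic expansions}, Wiley, 1976.

\bibitem{BJ} H. Bohr and B. Jessen,
\emph{\"Uber die Werteverteilung der Riemannschen Zetafunktion},
Acta Math. \textbf{54} (1930), 1--35, and \textbf{58} (1932), 1--55.

\bibitem{EIM} K. Endo, S. Inoue and M. Mine,
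\emph{On the value-distribution of iterated integrals of the logarithm of the
Riemann zeta-function II: probabilistic aspects}, arXiv:2105.04781.

\bibitem{Es} C.-G. Esseen,
\emph{Fourier analysis of distribution functions},
Acta Math. \textbf{77} (1945), 1--125.

\bibitem{FH} K. Ford and H. Halberstam,
\emph{The Brun--Hooley sieve},
J. Number Theory \textbf{81} (2000), 335--350.

\bibitem{GS} A. Granville and K. Soundararajan,
\emph{Extreme values of $|\zeta(1+it)|$},
The Riemann zeta function and related themes,
Ramanujan Math. Soc. Lect. Notes Ser. \textbf{2}, 2006, 65--80.

\bibitem{HL} J. Ha and Y. Lee,
\emph{The $a$-values of the Riemann zeta function near the critical line},
arXiv:1711.08928.

\bibitem{HMc} A. Hamieh and R. McClenagan,
\emph{The distribution of values of $\frac{L'}{L}(1/2+\epsilon,\chi_D)$},
arXiv:2204.07602.

\bibitem{HM} G. Harman and K. Matsumoto,
\emph{Discrepancy estimates for the value-distribution of the Riemann
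zeta-function, IV}, J. London Math. Soc. (2) \textbf{50} (1994), 17--24.

\bibitem{Ha} A. J. Harper,
\emph{Sharp conditional bounds for moments of the Riemann zeta function},
arXiv:1305.4618.

\bibitem{IK} H. Iwaniec and E. Kowalski,
\emph{Analytic number theory},
Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{JW} B. Jessen and A. Wintner,
\emph{Distribution functions and the Riemann zeta function},
Trans. Amer. Math. Soc. \textbf{38} (1935), 48--88.

\bibitem{La} Y. Lamzouri,
\emph{On the distribution of extreme values of zeta and $L$-functions in the
strip $\frac12<\sigma<1$}, Int. Math. Res. Not. (2011), 5449--5503.

\bibitem{LLR} Y. Lamzouri, S. Lester and M. Radziwi\l\l,
\emph{Discrepancy bounds for the distribution of the Riemann zeta-function and
applications}, J. Anal. Math. \textbf{139} (2019), 453--494.
Statements and numbering are cited from arXiv:1402.6682 (February 2014).

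\bibitem{LLR2} Y. Lamzouri, S. Lester and M. Radziwi\l\l,
\emph{An effective universality theorem for the Riemann zeta function},
Comment. Math. Helv. \textbf{93} (2018), 709--736; arXiv:1611.10325.

\bibitem{Na} K. Nakai,
\emph{On the value distribution of the Riemann zeta-function with general
shifts}, arXiv:2607.20041.

\bibitem{RS1} M. Radziwi\l\l{} and K. Soundararajan,
\emph{Moments and distribution of central $L$-values of quadratic twists of
elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem{RS2} M. Radziwi\l\l{} and K. Soundararajan,
\emph{Selberg's central limit theorem for $\log|\zeta(\frac12+it)|$},
Enseign. Math. \textbf{63} (2017), 1--19.

\bibitem{Ti} E. C. Titchmarsh,
\emph{The theory of the Riemann zeta-function}, second edition, revised by
D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Ts} K.-M. Tsang,
\emph{The distribution of the values of the Riemann zeta-function},
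Ph.D. thesis, Princeton University, 1984.

\end{thebibliography}

\end{document}
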